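\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\law}{\stackrel{\rm law}{=}}

\begin{document}

\begin{center}
{\Large\bf A short resolution of some singular linear\\ stochastic differential equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{center}
{\small\sc ABSTRACT}\\
\vspace{3mm}
\begin{minipage}{12cm}
Alili and Wu found all solutions of the singular linear equation
attached to a Goursat-Volterra kernel, and determined which of them
are Brownian motions. A shorter proof of their theorem is given. One
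variance computation produces a Brownian solution, and two
applications of the product rule produce all solutions. The Brownian
ones are then recognized by comparing laws. The theorem of Hibino,
Hitsuda and Muraoka, on which the original proof relies, is obtained
as a consequence.
\end{minipage}
\end{center}

\vspace{5mm}

\section{Introduction and preliminaries}

A Volterra transform may map one Brownian motion to another and yet
lose information. Examples go back to L\'evy \cite{Levy}. The best
known is $B\mapsto B-\int_0^{\cdot}B_s\,ds/s$, which Jeulin and Yor
\cite{JY} studied together with the singular equations arising when
one tries to invert it; see also the first chapter of \cite{Yor}.
Hibino, Hitsuda and Muraoka \cite{HHM} constructed transforms which
lose a prescribed finite family of Wiener integrals. Alili and Wu
\cite{AW} then solved the corresponding equations. Related work
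concerns generalized bridges \cite{Alili}, \cite{SY}, operator methods
for transforms of order one \cite{Jost}, and M\"untz kernels
\cite{AW2}.

We turn to the setting, which is that of \cite{AW}. Let $W$ be a
standard Brownian motion on a complete probability space. We write
$\mathcal F^Z_t$ for the completed natural filtration of a process
$Z$, and $*$ for transposition. Let $f=(f_1,\dots,f_n)^*$ be square
integrable on every interval $[0,t]$, and suppose that the matrix
$m_t=\int_0^t f(u)f^*(u)\,du$ is invertible for each $t>0$. Put
\[
\alpha_t=m_t^{-1},\qquad \phi(t)=\alpha_tf(t),\qquad
F(t)=\int_0^tf(u)\,du .
\]
The equation attached to the Goursat-Volterra kernel $\phi^*(s)f(u)$,
$u\le s$, is
\begin{equation}\label{sde}
X_t=W_t+\int_0^t\!\int_0^s\phi^*(s)f(u)\,dX_u\,ds,\qquad X_0=0,
\end{equation}
where the outer integral is improper at $0$. The main theorem of
\cite{AW}, numbered 3.1 there and here, says that its solutions are
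the processes $X^0+F^*Y$, where $Y$ is any random vector and
\begin{equation}\label{X0}
X^0_t=W_t-\int_0^tf^*(u)\int_u^\infty\phi(v)\,dW_v\,du .
\end{equation}
It also expresses $Y$ in terms of the solution, and says for which
$Y$ the solution is a Brownian motion.

The proof in \cite{AW}, the only one we know for general $f$, has
five steps. It verifies that $X^0$ is a solution, by the stochastic
Fubini theorem and the self-reproduction property of the kernel. It
solves the homogeneous equation. It constructs $Y$ a second time, as a
limit, and identifies the two vectors. It computes the covariances of
$X^0$ and $X$. Finally, it invokes the independence property from
\cite{HHM}, which rests on a generalized Hardy inequality.

Our proof begins instead with one Brownian solution. For this solution
the drift contributes nothing to the variance of an increment, as a
single line shows. The same line gives the convergence of (\ref{X0})
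at $0$, a point left implicit in \cite{AW}. Since $Y$ is a functional
of the solution, all other Brownian solutions are found from this one
with no further calculation. The stochastic Fubini theorem,
self-reproduction, the homogeneous equation and the results of
\cite{HHM} are not needed.

Two ingredients are taken from \cite{AW} and proved again below:
Lemma \ref{gram}, which is their Theorem 2.2, and identity
(\ref{forward}), which is the third step of their proof and is also the
familiar recursion for a least squares estimator. Proposition
\ref{BM} is a special case of their theorem, and a form of the Gaussian
enlargement formula of \cite{CJ}; see Remark \ref{enl}. What we add is
the observation that its direct proof makes the other steps
unnecessary.

\section{Inverse Gramian matrices and a Brownian motion}

\begin{Lemma}\label{gram}
We have $\alpha'=-\phi\phi^*$ a.e. The limit
$\alpha_\infty=\lim_{t\to\infty}\alpha_t$ exists, is positive
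semidefinite, and
\begin{equation}\label{alpha}
\alpha_t=\alpha_\infty+\int_t^\infty\phi(u)\phi^*(u)\,du,\qquad t>0.
\end{equation}
\end{Lemma}

\begin{proof}
On $(0,\infty)$ the matrix $m$ is invertible and locally absolutely
continuous. Hence so is $\alpha$, and
$\alpha'=-\alpha m'\alpha=-\phi\phi^*$. Thus $\alpha_t$ decreases
within the positive semidefinite matrices, and so converges.
Integration gives (\ref{alpha}).
\end{proof}

By (\ref{alpha}), $\phi$ is square integrable on $[t,\infty)$ for
$t>0$. So $\int_t^\infty\phi\,dW$ is defined, is continuous in $t>0$,
and tends to $0$ a.s.\ as $t\to\infty$. Extending the probability
space if necessary, take a centered Gaussian vector $\eta$ with
covariance matrix $\alpha_\infty$, independent of $W$, and put
\[
U_t=\eta-\int_t^\infty\phi(v)\,dW_v,\qquad t>0 .
\]
The vector $\eta$ may be degenerate; it is $0$ when
$\alpha_\infty=0$.

\begin{Proposition}\label{BM}
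Almost surely, the integral in
\[
B_t=W_t+\int_0^tf^*(u)U_u\,du
\]
converges as an improper integral at $0$. The process $B$ is a
standard Brownian motion.
\end{Proposition}

\begin{proof}
For $0<s\le t$, let $D_{s,t}=W_t-W_s+\int_s^tf^*(u)U_u\,du$. These
variables are jointly Gaussian and centered. For $s\le u\le v\le t$,
the It\^o isometry and (\ref{alpha}) give
\[
E[(W_t-W_s)U_u]=-\int_u^t\phi(r)\,dr,\qquad E[U_uU_v^*]=\alpha_v .
\]
Expanding the square, and recalling that $\phi(v)=\alpha_vf(v)$, we get
\begin{equation}\label{var}
E[D_{s,t}^2]=t-s+2\int_s^t\!\int_u^t
f^*(u)\bigl(\alpha_vf(v)-\phi(v)\bigr)\,dv\,du=t-s .
\end{equation}
By polarization, a continuous centered Gaussian process which starts
at $0$, and whose increment over each interval has the length of that
interval as variance, is a Brownian motion. Thus
$(D_{1-r,1},\,0\le r<1)$ is a Brownian motion on $[0,1)$, and so it
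converges a.s.\ and in $L^2$ as $r\uparrow1$. Therefore
$B_t=\lim_{s\downarrow0}D_{s,t}$ exists and is continuous on
$[0,\infty)$, with $B_0=0$. Since $B_t-B_s=D_{s,t}$, the same
criterion applies to $B$.
\end{proof}

It follows that (\ref{X0}) defines a continuous process, again by an
improper integral, and that
\begin{equation}\label{B}
B=X^0+F^*\eta .
\end{equation}
Being a functional of $W$, the process $X^0$ is independent of $\eta$.

\section{On the solutions of the singular equation}

As $Y$ is arbitrary, $X^0+F^*Y$ need not be a semimartingale, so we
first say what $\int f\,dX$ means. We use the linear rule with which
the calculations of \cite{AW} are carried out. Suppose that
$dX=dW+a\,dt$ on $(0,\infty)$, where the paths of $a$ are square
integrable on compact subsets of $(0,\infty)$; no adaptedness is
required. For $0<s\le t$ and deterministic $g\in L^2[s,t]$, set
\[
\int_s^tg\,dX=\int_s^tg\,dW+\int_s^tg(u)a_u\,du .
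\]
Let $\int_0^tf\,dX$ be the limit in probability of $\int_s^tf\,dX$ as
$s\downarrow0$, when it exists, taken continuous in $t>0$.

This agrees with the It\^o integral whenever $X$ is a semimartingale
and the latter integral exists. Indeed, on $[s,t]$ the two integrals
coincide for step functions and both obey dominated convergence in
probability, so a monotone class argument and truncation apply. In
particular, we recover the Wiener integral when $X$ is a Brownian
motion. The product rule $d(cZ)=c\,dZ+c'Z\,dt$ holds when $c$ is
deterministic and locally absolutely continuous, and $Z$ is a Wiener
integral plus a locally absolutely continuous process. To see this,
apply it to the two summands separately.

\begin{Definition}\label{sol}
A continuous process $X$ as above, with $X_0=0$, \emph{solves}
(\ref{sde}) if $V_t=\alpha_t\int_0^tf\,dX$ exists for $t>0$ and
\begin{equation}\label{diff}
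dX_t=dW_t+f^*(t)V_t\,dt\qquad\text{on }(0,\infty).
\end{equation}
\end{Definition}

Since $X$ and $W$ are continuous at $0$, this is just (\ref{sde}) with
its improper outer integral. Every continuous semimartingale solving
(\ref{sde}) in It\^o's sense is covered, because its drift
$\phi^*\int_0^\cdot f\,dX$ is locally square integrable on
$(0,\infty)$.

\begin{Theorem}[Alili-Wu]\label{main}
$1)$ A process $X$ solves (\ref{sde}) if and only if $X=X^0+F^*Y$ for
some random vector $Y$. In that case
\begin{equation}\label{V}
\alpha_t\int_0^tf\,dX=Y-\int_t^\infty\phi\,dW,\qquad t>0,
\end{equation}
and consequently $Y=\lim_{t\to\infty}\alpha_t\int_0^tf\,dX$ a.s.

\noindent $2)$ The solution $X$ is a Brownian motion if and only if
$Y$ is centered Gaussian with covariance matrix $\alpha_\infty$ and
independent of $\mathcal F^{X^0}_\infty$. In particular, $X^0$ is a
Brownian motion if and only if $\alpha_\infty=0$.
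\end{Theorem}

\begin{proof}
1) Let $X$ be a solution. Since $\alpha'm=-\phi f^*$, the product rule
gives
\begin{equation}\label{forward}
dV=\alpha f\,dX+\alpha'mV\,dt=\phi\,(dX-f^*V\,dt)=\phi\,dW .
\end{equation}
So $Y=V_t+\int_t^\infty\phi\,dW$ does not depend on $t$. Substituting
for $V$ in (\ref{diff}) yields $X=X^0+F^*Y$.

Conversely, let $X=X^0+F^*Y$, and let $R_t=U_t+Y-\eta$ denote the
right-hand side of (\ref{V}). Then $dX=dW+f^*R\,dt$, and the product
rule gives
\[
d(mR)=m\phi\,dW+ff^*R\,dt=f\,(dW+f^*R\,dt)=f\,dX .
\]
As $s\downarrow0$ we have $m_s\to0$, and $m_sU_s$ is centered with
covariance matrix $m_s\alpha_sm_s=m_s$. Hence $m_sR_s\to0$ in
probability, and so $\int_0^tf\,dX=m_tR_t$. This says that $V=R$,
which proves both (\ref{diff}) and (\ref{V}).

2) The stated condition on $Y$ means that $(X^0,Y)\law(X^0,\eta)$. If
it holds, then $X\law B$ by (\ref{B}), so $X$ is a Brownian motion.

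Conversely, let $X$ be a Brownian motion. By 1) and (\ref{B}), the
vectors $Y$ and $\eta$ are obtained from the Brownian motions $X$ and
$B$ by the same limit of Wiener integrals. Hence $(X,Y)\law(B,\eta)$.
Applying the map $(x,y)\mapsto(x-F^*y,\,y)$ to both sides gives
$(X^0,Y)\law(X^0,\eta)$.

Finally, $X^0$ corresponds to $Y=0$, which meets the condition exactly
when $\alpha_\infty=0$.
\end{proof}

\begin{Remark}
The condition $\alpha_\infty=0$ means that the least eigenvalue of
$m_t$ tends to infinity. For each $K$ the sets
$\{c:|c|=1,\ c^*m_tc\le K\}$ are compact and decrease with $t$. So the
condition holds if and only if $c^*f\notin L^2(\mathbb R_+)$ for every
$c\ne0$. It is not enough that each $f_i\notin L^2(\mathbb R_+)$, as
$f(t)=(1,1+e^{-t})^*$ shows. Corollary 3.1 of the arXiv version of
\cite{AW} should be amended accordingly; Theorem \ref{main} is not
affected.
\end{Remark}

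\section{Connections to decompositions of filtrations}

The proof of Theorem \ref{main} is complete. We now recover from it
the theorem of \cite{HHM}, together with the associated decomposition
of the Brownian filtration. The symbol $\otimes$ denotes the
$\sigma$-field generated by two independent $\sigma$-fields.

\begin{Corollary}
For any standard Brownian motion $\beta$, the formula
\[
\Sigma(\beta)_t=\beta_t-\int_0^t\!\int_0^s\phi^*(s)f(u)\,d\beta_u\,ds,
\]
with an a.s.\ convergent improper outer integral, defines a standard
Brownian motion. Up to null sets,
\[
\mathcal F^\beta_t=\mathcal F^{\Sigma(\beta)}_t\otimes
\sigma\Bigl(\int_0^tf\,d\beta\Bigr),\qquad t>0 .
\]
\end{Corollary}

\begin{proof}
The assertions depend only on the law of $\beta$, so we may take
$\beta=B$. By Theorem \ref{main}, $\Sigma(B)=W$ and
$\int_0^tf\,dB=m_tU_t$. Both $W_s$, $s\le t$, and $U_t$ are thus
$\mathcal F^B_t$-measurable, and $U_t$ is independent of
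$\mathcal F^W_t$ by its definition. Conversely, since
$U_s=U_t-\int_s^t\phi\,dW$ for $0<s\le t$, they determine $B$ on
$[0,t]$.
\end{proof}

\begin{Remark}\label{enl}
Fix $\varepsilon>0$ and enlarge the filtration of $W$ at time
$\varepsilon$ by the Gaussian vector $U_\varepsilon$. For
$t\ge\varepsilon$, the part of this vector not predicted by
$\mathcal F^W_t$ is $U_t$, whose covariance matrix is $\alpha_t$. The
drift which the Gaussian enlargement formula of \cite{CJ} assigns to
$W$ is $-\phi^*(t)\alpha_t^{-1}U_t=-f^*(t)U_t$. This explains the
choice of $B$ in Proposition \ref{BM}. Identity (\ref{var}) is all
that the proof needs of that formula.
\end{Remark}

\end{document}
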